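# Sharp mean Hadamard inequalities: local oscillation, insulation in all dimensions, and point contact

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Ω ⊂ ℝⁿ be open, n ≥ 2, and let f be bounded and measurable on Ω. Put cₙ = n^{n/2}. Hadamard's inequality says that cₙ|det A| ≤ |A|ⁿ in the Frobenius norm. We study its mean version,

$$I(\varphi)=\int_\Omega |\nabla\varphi|^n+f\det\nabla\varphi\,dx\ \ge 0\qquad\text{for all }\varphi\in W^{1,n}_0(\Omega;\mathbb R^n).\tag{HIM}$$

Two model problems have received particular attention.

**Insulation.** Let ω ⊂ ℝⁿ⁻¹ be a bounded Lipschitz domain, a, b > 0, and Ω = (−a−b, a+b) × ω. Let f = 0 for |x₁| < a and f = c sgn x₁ elsewhere. Then (HIM) holds exactly when |c| ≤ c\*(a), for a threshold c\*(a) that also depends on b and ω.

**Point contact.** Let 0 ∈ Ω ⊂ ℝ² and 0 < θ < π. Let f = c on a sector with vertex 0 and angle θ, f = −c on the opposite sector, and f = 0 elsewhere.

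### Previous results

The best previous results I know of are due to Bevan, Kružík and Valdman.

* **(K1)** Since the Jacobian is a null Lagrangian, (HIM) holds if the oscillation of f over all of Ω is at most 2cₙ. Conversely, suppose that in some cube f takes two values, on the two sides of a C¹ hypersurface. Then (HIM) forces these values to differ by at most 2cₙ [1, §3 and Proposition 3.4].
* **(K2)** For n = 2, ω = (−½, ½) and a = b = ½, one has c\* > 2 by [1]. The sharp value c\* = 4 was obtained in [2].
* **(K3)** In the same setting with a = b/m, m ∈ ℕ, it is proved in [2] that c\* ≥ 1 − 1/m + (1 + 6/m + 1/m²)^{1/2}. The stronger bound c\* ≥ 2 + 2/m is conjectured there. Also c\*(a) → 2 as a → 0 [1].
* **(K4)** For point contact with θ = π/2, (HIM) holds if and only if |c| ≤ √8 [1].

The estimate of Coifman, Lions, Meyer and Semmes [3] also gives (HIM) for f small in BMO(ℝⁿ), but without sharp constants.

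### New results

The main theorem replaces the global oscillation in (K1) by a local one, with no loss in the sharp constant. Call Ω **(h,κ)-thin** if |B(x,h) ∖ Ω| ≥ κ|B(x,h)| for all x ∈ ℝⁿ. A convex domain of inradius r is (2r, 2⁻ⁿ⁻¹)-thin, as one sees from a supporting half-space at a nearest boundary point.

**Theorem 1.** *Let n ≥ 3 and 0 < κ < 1. There is L = L(n,κ) such that (HIM) holds whenever Ω is (h,κ)-thin and*

$$|f(x)-f(y)|\le 2c_n\qquad\text{for all }x,y\in\Omega\text{ with }|x-y|<Lh .$$

For example, in an arbitrarily long bounded rod, the staircase f = 2cₙ⌊x₁/(Lh)⌋ satisfies (HIM), although each of its jumps is the largest possible.

More generally, let Ω be as in Theorem 1 and let f take finitely many values. Call two values *adjacent* if they meet along an interface as in (K1). Suppose that distinct values taken at distance less than Lh are always adjacent. Then Theorem 1 and (K1) show that **(HIM) holds if and only if adjacent values differ by at most 2cₙ**. This extends the two-state characterization of [1] to any number of states.

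The next theorem shows that the length scale in Theorem 1 is optimal up to a constant for convex domains, and that no such localization is possible in the plane. Let ℓ(Ω) be the infimum of those ℓ > 0 for which the condition "|f(x) − f(y)| ≤ 2cₙ whenever |x − y| < ℓ" implies (HIM).

**Theorem 2.** *Let Ω be a bounded connected open set with inradius r.*

1. *If n ≥ 3, then ℓ(Ω) ≥ r. If Ω is also convex, then ℓ(Ω) ≤ C(n)r.*
2. *If n = 2, then ℓ(Ω) = diam Ω.*

**Theorem 3 (insulation).**

*(a) For all n ≥ 2 and all a, b, ω,*

$$c_n\Big(1+\frac1{\lceil b/a\rceil}\Big)\le c^*(a)\le 2c_n .$$

*In particular c\*(a) = 2cₙ whenever a ≥ b.*

*(b) Let n = 2 and ω = (−w,w). Then c\*(a) = 4 if and only if a ≥ b. As a → 0,*

$$c^*(a)=2+(\mu+o(1))\,a\log\frac1a,\qquad \mu=\frac1b\sum_{j\in\mathbb Z}\operatorname{sech}\frac{j\pi w}{b}.$$

*(c) Let n ≥ 3. Then c\*(a) = 2cₙ whenever a ≥ C(n) diam ω, however large b is. For every p > n/(n+1) there is C = C(n,p,b,ω) such that, for small a,*

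$$C^{-1}a^{p}\le c^*(a)-c_n\le C\,a^{n/(n+1)}.$$

Part (a) extends (K2) to all dimensions and proves the conjecture in (K3). Part (b) shows that the conjectured bound still misses the true order by a logarithm.

**Theorem 4 (point contact).** *For every θ ∈ (0,π), (HIM) holds if and only if*

$$|c|\le\min\{4,\ 2\sqrt{\pi/\theta}\}.$$

For θ = π/2 this is (K4). For θ ≤ π/4 it allows oscillation 8 at a point, the most that (K1) permits for these weights.

These results do not characterize (HIM) for arbitrary f. The constant L comes from a compactness argument and is not explicit, and the endpoint p = n/(n+1) in Theorem 3(c) is left open.

### Notation

Write W^±(A) = |A|ⁿ ± cₙ det A ≥ 0. For a map φ and a set U, put

$$E(U)=E_\varphi(U)=\int_U|\nabla\varphi|^n,\qquad D(U)=D_\varphi(U)=\int_U W^-(\nabla\varphi).$$

Both quantities are invariant under dilations of the domain. Changing the sign of one component of φ exchanges W⁺ and W⁻. In the plane we regard φ as complex valued, so that

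$$|\nabla\varphi|^2=2|\partial\varphi|^2+2|\bar\partial\varphi|^2,\qquad \det\nabla\varphi=|\partial\varphi|^2-|\bar\partial\varphi|^2=\operatorname{Im}(\overline{\partial_1\varphi}\,\partial_2\varphi).$$

## 2. Unique continuation with a linear error

In this section n ≥ 3. We use two classical facts, for which see [6, 8].

* **Liouville's theorem** (Gehring, Reshetnyak). If U is a domain, u ∈ W^{1,n}(U;ℝⁿ) and D_u(U) = 0, then u is constant or a Möbius map. Hence |∇u| is either constant or a multiple of |x − p|⁻² with p ∉ U.
* **Weak continuity of Jacobians.** If u_j ⇀ u in W^{1,n}, then det∇u_j → det∇u in the sense of distributions.

The first lemma is a standard compactness argument for almost conformal maps (compare [7, 8]). What matters is that the constant A does not depend on η.

**Lemma 5.** *Let U be an open ball or box and K ⋐ U. Let 𝒵 be a family of measurable subsets of a fixed compact subset of U. Suppose that E_u(K) ≤ A E_u(Z) for all Z ∈ 𝒵 and all u with D_u(U) = 0. Then for every η > 0 there is C_η such that*

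$$E(K)\le A\,E(Z)+\eta E(U)+C_\eta D(U)$$

*for all φ ∈ W^{1,n}(U;ℝⁿ) and Z ∈ 𝒵.*

*Proof.* Otherwise there are Z_j ∈ 𝒵 and maps φ_j of mean zero with

$$E_{\varphi_j}(U)=1,\qquad D_{\varphi_j}(U)\to0,\qquad E_{\varphi_j}(K)>AE_{\varphi_j}(Z_j)+\eta .$$

Pass to a subsequence with φ_j ⇀ u in W^{1,n}(U). For 0 ≤ χ ∈ C_c^∞(U),

$$\int\chi|\nabla u|^n\le\lim_j\int\chi|\nabla\varphi_j|^n=c_n\int\chi\det\nabla u\le\int\chi|\nabla u|^n .$$

So equality holds throughout and D_u(U) = 0. By uniform convexity, ∇φ_j → ∇u in Lⁿ_loc(U). Thus |∇φ_j|ⁿ → |∇u|ⁿ in L¹_loc(U), and E_u(K) > A E_u(Z_j) + η/2 for large j. This contradicts the hypothesis. ∎

The next estimate is the key to Theorem 1. It is related to the quantitative Liouville theorems of [5, 8], but assumes no bound on the distortion or on the size of ∇φ.

**Proposition 6.** *Let B be a ball, and let Z ⊂ B be measurable with |Z| ≥ κ|B|. Then every φ ∈ W^{1,n}(4B;ℝⁿ) satisfies*

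$$E(B)\le C(n,\kappa)\big(E(Z)+D(4B)\big).$$

*Proof.* If D_u(2B) = 0, Liouville's theorem gives sup_B |∇u|ⁿ ≤ 9ⁿ inf_B |∇u|ⁿ. By Lemma 5 and scaling, for every ball B and every Z as above,

$$E(B)\le 9^n\kappa^{-1}E(Z)+\eta E(2B)+C_{\eta,\kappa}D(2B).\tag{1}$$

We remove the middle term by a weighted-supremum absorption argument, as in interior elliptic estimates. Assume B = B(0,1). For x ∈ 4B put d(x) = 4 − |x| and B_x = B(x, d(x)/4). For β > 0 to be chosen, let

$$M=\sup_{x\in4B}d(x)^\beta E(B_x)<\infty .$$

On 2B_x we have d ≥ d(x)/2. So 2B_x is covered by N = N(n) balls B(y, d(x)/8) ⊂ B_y with y ∈ 2B_x, and

$$d(x)^\beta E(2B_x)\le2^\beta NM.\tag{2}$$

If |x| ≥ d(x)/8, let x′ be obtained by moving x a distance d(x)/8 towards the origin, so that d(x′) = 9d(x)/8. Otherwise let x′ = 0. In both cases Z_x = B(x′, d(x)/8) lies in B_x ∩ B_{x′} and has measure 2⁻ⁿ|B_x|. Moreover,

$$d(x)^\beta E(Z_x)\le(8/9)^\beta M+4^\beta E(B).$$

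Apply (1) to B_x and Z_x with κ = 2⁻ⁿ, multiply by d(x)^β, and take the supremum:

$$M\le\big(18^n(8/9)^\beta+\eta2^\beta N\big)M+C_{\eta,\beta}\big(E(B)+D(4B)\big).$$

Choose first β and then η so that the coefficient of M on the right is at most ½. Then (2) at x = 0 gives the doubling inequality

$$E(2B)\le C(n)\big(E(B)+D(4B)\big).$$

Insert this into (1), now with the given Z and with η = 1/(2C(n)). ∎

We also need a boundary estimate with an almost optimal exponent.

**Lemma 7.** *Let β > n and Π = {x₁ > 0}. If φ ∈ W^{1,n}(Π;ℝⁿ) vanishes for x₁ > b, then*

$$G(t):=E(\{x_1>t\})\le C(n,\beta)\,(b/t)^\beta D(\Pi)\qquad(t>0).$$

*Proof.* For 0 < λ < ½ let

$$K=(\lambda,1)\times(0,1)^{n-1},\quad Z=(1,2)\times(0,1)^{n-1},\quad U=(\lambda/2,3)\times(-1,2)^{n-1}.$$

We claim that D_u(U) = 0 implies E_u(K) ≤ Aλ⁻ⁿE_u(Z), with A = A(n). If |∇u| is constant, or the pole satisfies |p| ≥ 4n, then the values of |∇u| on K ∪ Z are comparable and the claim is clear. Otherwise ∫_Z |x − p|⁻²ⁿ ≥ 1/C, while ∫_K |x − p|⁻²ⁿ ≤ Cλ⁻ⁿ because dist(p,K) ≥ λ/2. This proves the claim.

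Apply Lemma 5, dilate by t/λ, and sum over the translates by {0} × (t/λ)ℤⁿ⁻¹. This gives

$$G(t)\le(1+A\lambda^{-n})G(t/\lambda)+3^{n-1}\eta\,G(t/2)+C_{\lambda,\eta}D(\Pi).$$

Since G(t) = 0 for t ≥ b, the number M = sup_{t>0} t^β G(t) is finite, and

$$M\le\big((1+A\lambda^{-n})\lambda^\beta+3^{n-1}2^\beta\eta\big)M+C_{\lambda,\eta}b^\beta D(\Pi).$$

As β > n, we can choose λ and η so that the coefficient of M on the right is at most ½. ∎

## 3. Proof of Theorem 1

By scaling assume h = 1. By density assume φ ∈ C_c^∞(Ω;ℝⁿ), extended by zero. Let L ≥ 32. Constants C depend only on n and κ.

**Step 1: a smooth comparison weight.** For z ∈ ℝⁿ, let m(z) be the mean of the supremum and the infimum of f on Ω ∩ B(z,L/2). Put m(z) = 0 if that set is empty. The function m is bounded and Borel. By hypothesis,

$$|f(y)-m(z)|\le c_n\qquad(y\in\Omega,\ |y-z|<L/2).$$

Let g be the convolution of m with a standard mollifier supported in B(0,L/4). For x ∈ ℝⁿ, let m₋ and m₊ be the infimum and supremum of m on B(x, L/4 + 4), and put σ(x) = m₊ − m₋. On B(x,4) we have

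$$m_-\le g\le m_+,\qquad|\nabla g|\le C\sigma(x)/L.\tag{3}$$

Since L/4 + 8 ≤ L/2, on Ω ∩ B(x,4) we also have

$$m_+-c_n\le f\le m_-+c_n.\tag{4}$$

In particular |f − g| ≤ cₙ on Ω. Hence both terms on the right of

$$P:=|\nabla\varphi|^n+(f-g)\det\nabla\varphi=\frac{c_n+f-g}{2c_n}W^+(\nabla\varphi)+\frac{c_n-f+g}{2c_n}W^-(\nabla\varphi)$$

are nonnegative. Set P = 0 outside Ω.

**Step 2: P controls the energy wherever g varies.** We claim that for large L and every x,

$$\sigma(x)\,E(B(x,1))\le C\int_{B(x,4)}P.\tag{5}$$

By (3), for large L we have |g − g(x)| ≤ σ(x)/4 on B(x,4).

Suppose g(x) ≥ (m₋ + m₊)/2. Then g ≥ m₋ + σ(x)/4 on B(x,4). By (4), cₙ − f + g ≥ σ(x)/4 on Ω ∩ B(x,4). Therefore

$$P\ge\frac{\sigma(x)}{8c_n}W^-(\nabla\varphi)\quad\text{on }B(x,4).$$

If g(x) < (m₋ + m₊)/2, the same bound holds with W⁺. In either case (5) follows from Proposition 6 with Z = B(x,1) ∖ Ω, since E(Z) = 0.

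**Step 3: the remainder.** The Piola identity div cof∇φ = 0 gives

$$\Big|\int g\det\nabla\varphi\Big|\le C\int|\nabla g|\,|\varphi|\,|\nabla\varphi|^{n-1}.$$

The map φ vanishes on a fraction at least κ of each unit ball. So the Hölder and Poincaré inequalities give ∫_{B(x,1)} |φ||∇φ|ⁿ⁻¹ ≤ C E(B(x,1)). By Fubini's theorem, (3) and (5),

$$\Big|\int g\det\nabla\varphi\Big|\le\frac CL\int_{\mathbb R^n}\sigma(x)E(B(x,1))\,dx\le\frac CL\int P .$$

Thus I(φ) = ∫P + ∫g det∇φ ≥ (1 − C/L)∫P ≥ 0 once L is large. ∎

## 4. Proof of Theorem 2

**Part 1.** The upper bound follows from Theorem 1. For the lower bound we use the following theorem [4, Chapter 7]. If U is bounded and open, and u₀ ∈ C¹(Ū;ℝⁿ) has gradient of operator norm less than λ on Ū, then there is a Lipschitz map u with u = u₀ on ∂U and ∇u ∈ λO(n) almost everywhere. Such maps are also used as test functions in [1].

Assume B(0,r) ⊂ Ω, and let 0 < ε < r/2 and U = {r − ε < |x| < r}. Taking λ large, we obtain a Lipschitz map φ with

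* φ(x) = x for |x| ≤ r − ε,
* ∇φ ∈ λO(n) almost everywhere in U,
* φ = 0 for |x| ≥ r.

Put f = −cₙ sgn det∇φ on U, f = −cₙ − 1 on B(0,ε), and f = −cₙ elsewhere. The integrand of I(φ) equals −1 on B(0,ε) and vanishes elsewhere, so (HIM) fails. But |f(x) − f(y)| ≤ 2cₙ whenever |x − y| < r − 2ε. Hence ℓ(Ω) ≥ r.

**Part 2.** By (K1), ℓ(Ω) ≤ diam Ω. Let K₀, K₁ ⊂ Ω be any two disjoint closed discs. Put f = 2 on K₀, f = −3 on K₁, and f = −2 elsewhere. We show that (HIM) fails. This gives ℓ(Ω) ≥ dist(K₀,K₁), which can be arbitrarily close to diam Ω.

Choose a connected open set G with K₀ ∪ K₁ ⊂ G ⋐ Ω, and χ ∈ C_c^∞(Ω) with χ = 1 near Ḡ. Let p be the centre of K₀. The compact subset K₁ ∪ (Ĉ ∖ G) of the Riemann sphere has connected complement G ∖ K₁, which contains p. By Runge's theorem there are polynomials F_j in 1/(z − p) converging uniformly to z on K₁ and to 0 on Ĉ ∖ G.

Let ι be the inversion in ∂K₀. Define φ_j = χF_j outside K₀ and φ_j = F_j ∘ ι on K₀. Then φ_j is Lipschitz with compact support, and it is antiholomorphic in K₀. The integrand of I(φ_j) vanishes on G ∖ K₁, and

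$$I(\varphi_j)=-\int_{K_1}|F_j'|^2+4\int_{\Omega\setminus G}|F_j|^2|\bar\partial\chi|^2 .$$

Hence lim sup I(φ_j) ≤ −|K₁| < 0. ∎

## 5. Proof of Theorem 3

Translate the right half of Ω so that it consists of S = (−a,0) × ω and R = (0,b) × ω. Call a W^{1,n} map on (−a,b) × ω *admissible* if it vanishes on the boundary, except possibly on the face x₁ = −a. With V = ∫_R det∇φ,

$$c^*(a)=\inf\Big\{\frac{E(S)+E(R)}{|V|}:\ \varphi\text{ admissible},\ V\ne0\Big\}.\tag{6}$$

Indeed, if |c| is at most this infimum, each half of Ω contributes nonnegatively to I. Conversely, even reflection of an admissible map in x₁ = −a gives a test map with I = 2(E(S) + E(R) + cV), and the sign of V can be reversed.

For lower bounds in (6), we may assume by density that φ is smooth with compact support in (−∞,b) × ω.

### Part (a)

The upper bound follows from (K1). For the lower bound, fold S repeatedly over R, as is done in the plane in [2]:

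$$\psi(x_1,y)=\varphi\big(-\operatorname{dist}(x_1,2a\mathbb Z),\,y\big),\qquad(x_1,y)\in R .$$

Then

$$E_\psi(R\cap\{x_1<t\})\le\lceil t/a\rceil\,E(S).\tag{7}$$

The column (cof∇ψ)e₁ involves only derivatives in y. It is therefore continuous across the folds, and it equals (cof∇φ)e₁ on x₁ = 0. Since φ vanishes on the rest of ∂R, the Piola identity gives

$$\int_R\operatorname{cof}\nabla\psi:\nabla\varphi=-\int_{\{0\}\times\omega}\varphi\cdot(\operatorname{cof}\nabla\varphi)e_1=\int_R\operatorname{cof}\nabla\varphi:\nabla\varphi=nV .$$

Maclaurin's inequality for the squared singular values gives |cof A|² ≤ n(|A|²/n)ⁿ⁻¹, that is, |cof A| ≤ n|A|ⁿ⁻¹/cₙ. Consequently

$$c_n|V|\le\int_R|\nabla\psi|^{n-1}|\nabla\varphi|.\tag{8}$$

Normalize cₙ|V| = 1, and put m = ⌈b/a⌉ and e = E(R). Hadamard's inequality gives e ≥ 1. By (7), (8) and Hölder's inequality, 1 ≤ (mE(S))ⁿ⁻¹e. Hence

$$E(S)+E(R)\ge e+\frac{e^{-1/(n-1)}}m\ge e+\frac1{me}\ge1+\frac1m .\qquad∎$$

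### Part (b)

Let ζ map R conformally onto the strip {t + is : 0 < t < 1}, sending 0 to 0 and the corners ±iw to ±i∞. Then H = Re ζ is the bounded harmonic function equal to 0 on the left side of R and to 1 on the other three sides. Separation of variables gives

$$H(x,y)=\frac xb+\sum_{j\ge1}\frac2{\pi j}\sin\frac{j\pi x}b\,\frac{\cosh(j\pi y/b)}{\cosh(j\pi w/b)} .$$

In particular ζ′(0) = ∂ₓH(0,0) = μ.

**Lower bound.** We first note that H(x,y₀) ≥ H(x,0). For y₀ > 0, the maximum principle on (0,b) × (y₀/2,w) gives H(x,y) ≥ H(x,y₀ − y), and we take y = y₀. The case y₀ < 0 follows by symmetry.

Let a < b and α = H(a,0), so that α ∼ μa as a → 0. The maximum principle gives H ≥ α on (a,b) × ω. Thus {H < α} ⊂ (0,a) × ω.

Transplant φ|_R by ζ to the strip 0 < t < 1. Transplant the reflected map φ(−x,y), restricted to {H < α}, to the strip 0 < t < α. The two maps have the same trace on t = 0. Let v(k) be its unitary Fourier transform in s.

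For given u(0), the minimum of ∫₀^l (|u′|² + k²|u|²) is k coth(lk)|u(0)|² if u(l) = 0, and k tanh(lk)|u(0)|² if u(l) is free. Conformal invariance and Plancherel's theorem therefore give

$$E(R)\ge\int k\coth k\,|v|^2dk,\qquad E(S)\ge\int k\tanh(\alpha k)\,|v|^2dk,\qquad 2V=-\int k|v|^2dk .$$

Hence

$$c^*(a)\ge2\inf_{k>0}\big(\coth k+\tanh\alpha k\big).$$

Fix 0 < ε < 1 and let k₀ = ½(1 − ε) log(1/α). For k ≤ k₀ we have coth k − 1 ≥ 2e^{−2k} ≥ 2α^{1−ε}. For k ≥ k₀ we have tanh αk ≥ (1 − o(1))αk₀. Since ε is arbitrary,

$$c^*(a)\ge2+(\mu-o(1))\,a\log(1/a).$$

**Test maps.** Fix N > 0 and let k → ∞. Put F(ζ) = exp(−kζ + Nζ²), and on R define

$$\varphi=\Phi\circ\zeta,\qquad\Phi(\zeta)=F(\zeta)-F(2-\bar\zeta).$$

This map is continuous on the closed rectangle, has finite energy, and vanishes on the three sides where H = 1. We have

$$|F'(t+is)|^2=\big((k-2Nt)^2+4N^2s^2\big)e^{-2kt+2Nt^2-2Ns^2}.$$

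With γ = ∫e^{−2Ns²}ds, it follows that

$$V=\int_{0<t<1}|F'|^2-\int_{1<t<2}|F'|^2\sim\frac{k\gamma}2,\qquad E(R)-2V=4\int_{1<t<2}|F'|^2=O(ke^{-2k}).\tag{9}$$

**The threshold a = b.** Let a < b and extend φ to S by even reflection. With R′ = (a,b) × ω,

$$E(S)+E(R)-4V=2\big(E(R)-2V\big)-E(R').$$

Fix a closed disc in R′. On it H ≤ τ for some τ < 1, so E(R′) ≥ C⁻¹e^{−2τk} for large k. By (9) the displayed quantity is negative for large k, and so c\*(a) < 4. For a ≥ b, part (a) gives c\*(a) = 4.

**Upper bound.** Now extend φ to S independently of x. Let z = ζ⁻¹. By reflection, z is univalent on |t| < 1. Bieberbach's bound on the second coefficient gives |z″/z′| ≤ 4 on t = 0. Hence 1/|z′(is)| ≤ μe^{4|s|}, and by dominated convergence

$$E(S)=a\int\frac{|\partial_s\Phi(is)|^2}{|z'(is)|}\,ds\le(1+o(1))\,ak^2\gamma\mu_N,\qquad\mu_N=\frac\mu\gamma\int e^{4|s|-2Ns^2}ds .$$

Take k = ½ log(1/a). By (6) and (9),

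$$c^*(a)\le2+O(a)+(\mu_N+o(1))\,a\log(1/a).$$

Finally, μ_N → μ as N → ∞. ∎

### Part (c)

The domain Ω lies in a circular cylinder of radius diam ω, so it is (2 diam ω, 2⁻ⁿ⁻¹)-thin. The first assertion follows from Theorem 1 and (K1).

**Upper bound.** We use inversions, as in [1]. Fix y₀ ∈ ω and χ ∈ C_c^∞((−b,b) × ω) with χ = 1 on a ball B centred at (0,y₀). Let q = (−δ,y₀), and on R put

$$\varphi(x)=\chi(x)\,\delta\,\frac{x-q}{|x-q|^2}.$$

Extend φ to S independently of x₁.

On R ∩ B the map is anticonformal, with |∇φ| = √n δ|x − q|⁻². By scaling, its energy there tends to a positive constant as δ → 0. On R ∖ B we have |∇φ| ≤ Cδ. Hence |V| ≥ 1/C and E(R) ≤ cₙ|V| + Cδⁿ. Also

$$E(S)\le Ca\int_{\mathbb R^{n-1}}\frac{\delta^n\,dy}{(\delta^2+|y|^2)^n}+Ca\delta^n\le\frac{Ca}\delta .$$

Taking δ = a^{1/(n+1)} in (6) gives the upper bound.

**Lower bound.** Fix β > n. Normalize cₙV = 1 and put

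$$\varepsilon=E(S)+E(R)-1=E(S)+D(R).$$

By (a), ε > 0, and we may assume ε ≤ 1. Let t₀ = ε^{1/β}. Split R into R₀ = R ∩ {x₁ < t₀} and R_j = R ∩ {2^{j−1}t₀ ≤ x₁ < 2^j t₀} for j ≥ 1.

We have E(R₀) ≤ 2. Lemma 7, applied to φ|_R extended by zero, and (7) then give, for all j ≥ 0,

$$E(R_j)\le C2^{-j\beta},\qquad E_\psi(R_j)\le2^j(1+t_0/a)\,\varepsilon .$$

Apply Hölder's inequality on each R_j in (8):

$$1\le C\big((1+t_0/a)\varepsilon\big)^{(n-1)/n}\sum_{j\ge0}2^{j(n-1-\beta)/n}.$$

The series converges, so ε + ε^{1+1/β}/a ≥ 1/C. For a ≤ 1 this gives ε ≥ C⁻¹a^{β/(β+1)}. Choose β > n with β/(β+1) ≤ p and use (6). ∎

## 6. Proof of Theorem 4

The functional is dilation invariant, and points have zero capacity. So (HIM) is equivalent to I ≥ 0 on C_c^∞(ℂ ∖ {0}). Write z = e^{t+iϑ}, with f = c on |ϑ| < θ/2. By conformal invariance and the Fourier transform in t,

$$I(\varphi)=\int q_k(\hat\varphi(k,\cdot))\,dk,\qquad q_k(u)=\int_{S^1}|u'|^2+k^2|u|^2-\frac k2f\,(|u|^2)'\,d\vartheta .$$

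Thus (HIM) holds if q_k ≥ 0 for every k ≠ 0. The converse follows by testing with χ(t/ρ)e^{ikt}u(ϑ), where χ ∈ C_c^∞(ℝ) and ρ → ∞.

The form q_k is invariant under ϑ ↦ π − ϑ. It is therefore nonnegative if and only if the same integral over (−π/2,π/2), with free ends, is nonnegative. Put

$$x=|k|\theta,\qquad r=\frac{\pi-\theta}{2\theta},\qquad T=\tanh rx,\qquad Y=\coth x .$$

For prescribed values ξ = u(−θ/2) and η = u(θ/2), the minimum of that integral is |k| times

$$(T+Y)(|\xi|^2+|\eta|^2)-\frac{2\operatorname{Re}(\bar\xi\eta)}{\sinh x}+\frac{c\operatorname{sgn}k}2(|\xi|^2-|\eta|^2).$$

This Hermitian form has positive trace. It is nonnegative exactly when its determinant is, that is, when

$$\frac{c^2}4\le(T+Y)^2-\frac1{\sinh^2x}=1+\Psi(r,x),\qquad\Psi(r,x):=T^2+2TY .$$

Since 1 + 2r = π/θ, it remains to show that

$$\inf_{x>0}\Psi(r,x)=\min\{2r,3\}.$$

The limits of Ψ as x → 0 and x → ∞ are 2r and 3, which gives "≤".

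For the reverse inequality, first take r = 3/2. With v = tanh²(x/2), the addition formulas give

$$\Psi(\tfrac32,x)-3=\frac{v(3+v)^2}{(1+3v)^2}+\frac{(3+v)(1+v)}{1+3v}-3=\frac{4v(1-v)^2}{(1+3v)^2}\ge0 .$$

As Ψ increases with r, this settles all r ≥ 3/2.

For r ≤ 3/2, fix x and compute

$$\partial_r(\Psi-2r)=2x(T+Y)(1-T^2)-2 .$$

The right side is concave in T ∈ [0,1], and it is positive at T = 0 because x coth x > 1. As r increases, it therefore changes sign at most once, from positive to negative. So the minimum of Ψ − 2r over 0 ≤ r ≤ 3/2 is attained at an endpoint. At both endpoints Ψ − 2r ≥ 0. ∎

## References

[1] J. Bevan, M. Kružík, J. Valdman, *Hadamard's inequality in the mean*, Nonlinear Anal. 243 (2024), 113523; arXiv:2306.11022.

[2] J. Bevan, M. Kružík, J. Valdman, *Sharp mean Hadamard inequalities and polyconvex integrands that give rise to convex functionals*, arXiv:2604.09672 (2026).

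[3] R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, *Compensated compactness and Hardy spaces*, J. Math. Pures Appl. 72 (1993), 247–286.

[4] B. Dacorogna, P. Marcellini, *Implicit Partial Differential Equations*, Birkhäuser, 1999.

[5] D. Faraco, X. Zhong, *Geometric rigidity of conformal matrices*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 557–585.

[6] T. Iwaniec, G. Martin, *Geometric Function Theory and Non-linear Analysis*, Oxford University Press, 2001. Liouville's theorem is Theorem 5.1.1.

[7] S. Müller, V. Šverák, B. Yan, *Sharp stability results for almost conformal maps in even dimensions*, J. Geom. Anal. 9 (1999), 671–681.

[8] Yu. G. Reshetnyak, *Stability Theorems in Geometry and Analysis*, Kluwer, 1994.
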